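\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\title{Volume transfer toward ends by two Moser flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V^+}
\newcommand{\cW}{\mathcal W}
\newcommand{\Om}{\Omega^{n-1}_\partial(M)}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
Let $M$ be a noncompact connected oriented manifold, possibly with boundary. T.~Yagasaki proved two selection theorems for diffeomorphisms of $M$. One extends Moser's theorem to continuous families of volume forms on $M$, and the other gives a continuous section of the end charge homomorphism. We give a short proof of both, for arbitrary ends and arbitrary parameter spaces. The prescribed transfer of volume is represented by an $(n-1)$-form. We split this form into two parts, each vanishing on a sequence of compact barriers that goes to infinity. The Moser flows of the two parts are then complete, and together they give the required diffeomorphism.
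\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of two theorems of T.~Yagasaki \cite{Ya1} on volume forms and volume-preserving diffeomorphisms of noncompact manifolds. As in \cite{Ya1}, both are deduced from one realization theorem (Theorem~\ref{thm_real}).

Throughout, $M$ is a connected oriented separable metrizable $C^\infty$ manifold of dimension $n\ge1$, possibly with boundary. Spaces of forms and of diffeomorphisms carry the compact-open $C^\infty$-topology. We write $\cV(M)$ for the space of positive volume forms, $\cD_\partial(M)$ for the group of diffeomorphisms fixing $\partial M$ pointwise, and $\cD_\partial(M;\omega)$ for its subgroup preserving $\omega\in\cV(M)$. A subscript $1$ indicates the path-component of $\id_M$. Let $\overline M=M\cup E_M$ be the end compactification, and let $E_M^\omega$ be the set of ends having a neighborhood of finite $\omega$-volume.

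The first theorem compares volume forms. On a compact manifold, two volume forms of equal total volume are diffeomorphic, by J.~Moser \cite{Mo} and A.~Banyaga \cite{Ba}. R.\,E.~Greene and K.~Shiohama \cite{GS} proved this for noncompact $M$, provided the forms have the same ends of finite volume. R.~Berlanga \cite{Be} obtained a version with parameters for measures and homeomorphisms. Its smooth counterpart uses the following space. For an open set $F\subset E_M$, let $\cV(M;F)_{ew}$ be the set of $\mu\in\cV(M)$ with $E_M^\mu=F$. It has the weakest topology making continuous the inclusion into $\cV(M)$ and the functions $\mu\mapsto\int_M f\mu$, for all continuous $f:M\cup F\to\R$ with compact support.

\begin{theorem}[{\cite[Theorem 1.1]{Ya1}}]\label{thm_v}
Let $P$ be a topological space and let $\mu,\nu:P\to\cV(M;F)_{ew}$ be continuous, with $\mu_p(M)=\nu_p(M)$ for all $p$. There is a continuous map $h:P\to\cD_\partial(M)_1$ such that
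\begin{itemize}
\item[(1)] $(h_p)_*\mu_p=\nu_p$ for all $p$,
\item[(2)] $h_p=\id_M$ whenever $\mu_p=\nu_p$.
\end{itemize}
\end{theorem}

The second theorem concerns the end charges of S.~Alpern and V.\,S.~Prasad \cite{AP}. These are the finitely additive real functions on the clopen subsets of $E_M$. They form a space $\cS(M)$ with the topology of pointwise convergence. Let $\cS(M;\omega)$ consist of the charges that vanish on $E_M$ and on all clopen sets contained in $E_M^\omega$. A diffeomorphism $h$ preserving $\omega$ and fixing the ends has a charge $c_h^\omega\in\cS(M;\omega)$, given by
\[ c_h^\omega(E_C)=\omega(C-h(C))-\omega(h(C)-C). \]
Here $C\subset M$ is a Borel set with compact frontier, and $E_C$ is the set of ends having a neighborhood whose trace on $M$ lies in $C$. Every clopen subset of $E_M$ has this form. The analogue of the next theorem for homeomorphisms is in \cite{Ya2}.

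\begin{theorem}[{\cite[Theorem 1.2]{Ya1}}]\label{thm_a}
Let $P$ be a topological space and let $\mu:P\to\cV(M)$ and $c:P\to\cS(M)$ be continuous, with $c_p\in\cS(M;\mu_p)$ for all $p$. There is a continuous map $h:P\to\cD_\partial(M)_1$ such that
\begin{itemize}
\item[(1)] $h_p\in\cD_\partial(M;\mu_p)_1$ and $c_{h_p}^{\mu_p}=c_p$ for all $p$,
\item[(2)] $h_p=\id_M$ whenever $c_p=0$.
\end{itemize}
\end{theorem}

The sections, product decompositions and deformation retractions of \cite[Corollaries 1.1 and 1.2]{Ya1} are formal consequences of these statements.

The proof in \cite{Ya1} moves volume by engulfing isotopies built from a triangulation. It makes two infinite compositions of such isotopies converge, using equicontinuity and diameter estimates. It then matches the forms on collars and applies Moser's theorem on infinitely many compact pieces with corners. \'A.~Pelayo and X.~Tang \cite{PT} treat smooth families over a compact base, also by transferring volume along a tree of pieces and gluing.

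Here the whole construction takes place in the vector space of $(n-1)$-forms, and diffeomorphisms appear only in the last step. We first choose a primitive $\alpha$ of $\nu-\mu$ with the right flux toward the ends (Lemma~\ref{lem_prim}). Its Moser vector field need not be complete. So we find a form $\beta$ with $\mu+d\beta>0$ which equals $\alpha$ and $0$ alternately on a sequence of level sets of a proper function (Lemma~\ref{lem_splice}). The Moser fields of $\beta$ and of $\beta-\alpha$ each vanish on infinitely many of these levels, so both are complete. Their flows carry $\mu$ and $\nu$ to the same form $\mu+d\beta$. Completeness is checked for one parameter at a time, so the levels need not depend continuously on the parameter.

Several ingredients are borrowed. The flow is Moser's, and Lemma~\ref{lem_P} is a form of Banyaga's Poincar\'e lemma \cite{Ba, BMPR}. Working alternately from the side of $\mu$ and the side of $\nu$ is a feature of the earlier proofs \cite{GS, Be, Ya1}. Factoring a diffeomorphism along alternating compact shells is a familiar device for open manifolds (cf.\ \cite{Sc}). Patching solutions of a convex condition over the parameter space is the basic device of selection theory \cite{Mi}. What we add is the splitting of the primitive, which removes the engulfing, the convergence estimates and the gluing along collars.

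The realization theorem of \cite{Ya1}, its ``main deformation theorem'' \cite[Theorem 3.1]{Ya1}, is phrased differently from ours. Proposition~\ref{prop_Y} derives its realization conclusions from its own hypotheses, for any prescribed exhaustion and with one family of diffeomorphisms in place of two. The rest of that statement describes the approximating sequence used in \cite{Ya1} and its convergence estimates. We neither need nor construct such a sequence.

Section 2 fixes notation and states two classical lemmas, the first of which is proved in the Appendix. Section 3 proves the realization theorem, and Section 4 contains its applications.

\section{Preliminaries}

\subsection{Conventions}

Let $\Om$ be the space of $(n-1)$-forms that vanish at every point of $\partial M$. Likewise, an equality of forms ``on'' a subset means equality at each of its points, not merely equality of pullbacks. We write $\cC(X)$ for the set of components of $X$ and $1_X$ for its characteristic function. Integrals are over $M$ unless indicated.

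Fix a proper smooth function $r:M\to[1,\infty)$ and put $M_c=\{r>c\}$ for $c\ge0$. A \emph{cutoff at level $c$} is a compactly supported smooth function $\chi:M\to[0,1]$ equal to $1$ near $\{r\le c\}$. Then $\supp d\chi$ is a compact subset of $M_c$. Note that $M_0=M$ and that $\chi=0$ is a cutoff at level $0$.

\subsection{Flux and volume transfer}

Let $\cA$ be the vector space of smooth functions $u$ on $M$ such that $du$ has compact support. Such a function is constant on each component of $M-\supp du$. It therefore extends continuously to $\overline M$, and the extension, still written $u$, is constant near each end.

If $\chi$ is a cutoff at level $c$, the functions
\[ (1-\chi)1_U \qquad (U\in\cC(M_c)) \]
belong to $\cA$ and have sum $1-\chi$. Only finitely many are nonzero. Indeed, $\supp d\chi$ meets only finitely many components, and $\chi$ is constant on any other component $U$. If $U\ne M$, that constant is $1$, because $U$ has a frontier point in $\{r\le c\}$.

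The \emph{flux} of $\beta\in\Om$ is the linear functional
\[ \langle\beta,u\rangle=-\int du\wedge\beta \qquad (u\in\cA). \]
By Stokes' theorem,
\begin{equation}\label{eq_stokes}
\langle\beta,u\rangle=\int u\,d\beta \qquad\text{if $u$ or $\beta$ has compact support.}
\end{equation}

Each $h\in\cD_\partial(M)_1$ fixes the ends, so $u\circ h-u$ has compact support for $u\in\cA$. The \emph{transfer} of $\mu\in\cV(M)$ by $h$ is the linear functional
\[ T_h^\mu(u)=\int(u\circ h-u)\,\mu \qquad (u\in\cA). \]
A change of variables gives
\begin{equation}\label{eq_cocycle}
T_{gh}^\mu=T_g^{h_*\mu}+T_h^\mu .
\end{equation}

\subsection{The Poincar\'e lemma and Moser's flow}

\begin{lemma}\label{lem_P}
Let $W\subset M$ be open and $K\subset W$ compact. Let $Z$ be the space of $n$-forms supported in $K$ whose integral over each component of $W$ is zero. There is a continuous linear map $I:Z\to\Om$ such that $dI\eta=\eta$ and $I\eta$ has compact support in $W$.
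\end{lemma}

Let $\cW$ be the space of pairs $(\mu,\beta)\in\cV(M)\times\Om$ such that $\mu+d\beta>0$ and $\beta$ vanishes on $r^{-1}(s)$ for an unbounded set of values $s>0$.

\begin{lemma}\label{lem_M}
There is a continuous map $\Phi:\cW\to\cD_\partial(M)_1$ such that $f=\Phi(\mu,\beta)$ satisfies
\[ f_*\mu=\mu+d\beta \qquad\text{and}\qquad T_f^\mu=\langle\beta,\cdot\,\rangle . \]
\end{lemma}

\begin{proof}
For $t\in[0,1]$ put $\mu_t=\mu+t\,d\beta>0$, and define a vector field $X_t$ by $\iota_{X_t}\mu_t=-\beta$. It vanishes on $\partial M$ and on the given level sets, so a nonconstant trajectory meets none of these. Every trajectory thus stays in a compact set, in both time directions. Hence $X_t$ generates an isotopy $f_t\in\cD_\partial(M)$, $t\in[0,1]$, with $f_0=\id_M$. Put $\Phi(\mu,\beta)=f_1$.

The trajectories starting in a given compact set fill a compact set. The continuous dependence of solutions of differential equations, and of their derivatives, on the vector field near that set shows that $\Phi$ is continuous.

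We have $\frac{d}{dt}f_t^*\mu_t=f_t^*(d\beta+d\iota_{X_t}\mu_t)=0$, so $f_t^*\mu_t=\mu$. Given $u\in\cA$, choose one of the levels $s$ with $\supp du\subset\{r<s\}$. Then $u\circ f_t=u$ on $\{r\ge s\}$ for all $t$, and we may differentiate under the integral:
\[ \frac{d}{dt}T_{f_t}^\mu(u)=\int f_t^*\big(du(X_t)\,\mu_t\big)=\int du\wedge\iota_{X_t}\mu_t=\langle\beta,u\rangle. \qedhere \]
\end{proof}

\section{Realization of volume transfer}

\subsection{Transfer data and their primitives}

\begin{defi}
A \emph{transfer datum} is a triple $(\mu,\nu,a)$, where $\mu,\nu\in\cV(M)$ and $a:\cA\to\R$ is linear, such that $a(1)=0$ and
\begin{equation}\label{eq_bal}
\int u\,\nu=\int u\,\mu+a(u)\qquad(0\le u\in\cA).
\end{equation}
Both sides may be $+\infty$. Let $\cT(M)$ be the space of transfer data, topologized as a subspace of the product $\cV(M)\times\cV(M)\times\R^{\cA}$.
\end{defi}

Clearly $(\mu,h_*\mu,T_h^\mu)$ is a transfer datum for every $h\in\cD_\partial(M)_1$. We shall show that all transfer data arise in this way. A compactly supported smooth function is a difference of two nonnegative ones, so \eqref{eq_bal} implies
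\begin{equation}\label{eq_cpt}
a(u)=\int u\,(\nu-\mu)\qquad\text{if $u$ has compact support.}
\end{equation}

\begin{lemma}\label{lem_prim}
There is a continuous map $\cT(M)\to\Om$, $(\mu,\nu,a)\mapsto\alpha$, such that $\langle\alpha,\cdot\,\rangle=a$ and $d\alpha=\nu-\mu$, and such that $\alpha=0$ if $a=0$.
\end{lemma}

\begin{proof}
For each integer $k\ge0$ fix a cutoff $\chi_k$ at level $k$, with $\chi_0=0$. For each $U\in\cC(M_k)$ fix an $n$-form $\tau_U$ of integral $1$ with compact support in $U$. Put
\[ \eta_k=\chi_k(\nu-\mu)+\sum_{U\in\cC(M_k)}a\big((1-\chi_k)1_U\big)\,\tau_U . \]
Then $\eta_0=a(1)\tau_M=0$. The form $\eta_{k+1}-\eta_k$ is supported in a compact subset of $M_k$ that does not depend on the datum. By \eqref{eq_cpt}, its integral over $V\in\cC(M_k)$ is
\[ a\big((\chi_{k+1}-\chi_k)1_V\big)+a\big((1-\chi_{k+1})1_V\big)-a\big((1-\chi_k)1_V\big)=0 . \]
Lemma~\ref{lem_P} gives $\alpha_k\in\Om$, compactly supported in $M_k$ and continuous in the datum, with $d\alpha_k=\eta_{k+1}-\eta_k$. A compact set meets only finitely many $M_k$, so $\alpha=\sum_{k\ge0}\alpha_k$ is well defined and continuous in the datum.

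Given $u\in\cA$, choose $m$ with $du=0$ on $M_m$. Then $u$ has a constant value $y_U$ on each $U\in\cC(M_m)$, and $u=\chi_mu+\sum_Uy_U(1-\chi_m)1_U$. By \eqref{eq_stokes} and \eqref{eq_cpt},
\[ \langle\alpha,u\rangle=\sum_{k<m}\int u\,d\alpha_k=\int u\,\eta_m=a(u). \]
Taking $u$ with compact support gives $d\alpha=\nu-\mu$. If $a=0$, then $\mu=\nu$ by \eqref{eq_cpt}, so all $\eta_k$ and all $\alpha_k$ vanish.
\end{proof}

\subsection{Splicing lemma}

\begin{defi}
Let $\mu\in\cV(M)$. A form $\beta\in\Om$ is \emph{$\mu$-balanced} if $\mu+d\beta>0$ and
\[ \int u\,(\mu+d\beta)=\int u\,\mu+\langle\beta,u\rangle\qquad(0\le u\in\cA). \]
\end{defi}

The form $0$ is $\mu$-balanced, and so is the form $\alpha$ of Lemma~\ref{lem_prim}. By \eqref{eq_stokes}, changing a $\mu$-balanced form $\beta$ on a compact set leaves it $\mu$-balanced, as long as $\mu+d\beta$ stays positive. The key point is that one can pass from any balanced form to any other across a compact shell.

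\begin{lemma}\label{lem_splice}
Let $P$ be metrizable. Let $\mu:P\to\cV(M)$ and $\beta,\beta':P\to\Om$ be continuous, with $\beta_p$ and $\beta'_p$ both $\mu_p$-balanced. Let $s:P\to[0,\infty)$ be locally bounded. Then there are a continuous map $\beta'':P\to\Om$ and a locally bounded function $t\ge s+1$ on $P$ such that, for each $p$, the form $\beta''_p$ is $\mu_p$-balanced and
\[ \beta''_p=\beta_p\ \text{ on }\{r\le s(p)\},\qquad \beta''_p=\beta'_p\ \text{ on }\{r\ge t(p)\}. \]
\end{lemma}

\begin{proof}
{\bf [1]} We first treat one parameter $p$. Choose an upper bound $c$ for $s$ near $p$ and a cutoff $\chi$ at level $c$. Put
\[ \theta_q=\chi\beta_q+(1-\chi)\beta'_q\qquad(q\in P). \]
With $\lambda=\mu_p+d\beta_p$ and $\lambda'=\mu_p+d\beta'_p$, the form
\[ \eta=\mu_p+d\theta_p=\chi\lambda+(1-\chi)\lambda'+d\chi\wedge(\beta_p-\beta'_p) \]
is positive outside the compact set $K=\supp d\chi\subset M_c$. Let $U$ be one of the finitely many components of $M_c$ that meet $K$, and put $u=(1-\chi)1_U$. Since $\beta_p$ and $\beta'_p$ are balanced,
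\begin{align*}
\int_U\eta&=\int_U\chi\lambda+\int u\,\lambda'+\langle\beta_p-\beta'_p,u\rangle\\
&=\int_U\chi\lambda+\int u\,\lambda\ =\ \lambda(U)\ \in\ (0,\infty].
\end{align*}
By monotone convergence there is a smooth $\psi:M\to[0,1]$, compactly supported in $U$ and equal to $1$ on $K\cap U$, with $\int\psi\eta>0$. Put $\kappa=\int\psi\eta\big/\!\int\psi\mu_p>0$. The form
\[ (1-\psi)\eta+\kappa\psi\mu_p \]
is positive on $U$. It differs from $\eta$ by a form of integral zero with compact support in $U$. Applying Lemma~\ref{lem_P} in each such $U$ and adding, we obtain $\gamma\in\Om$, compactly supported in $M_c$, with $\eta+d\gamma>0$ on $M$.

{\bf [2]} The same $\chi$ and $\gamma$ work near $p$. Choose $c'\ge c+1$ such that their supports lie in $\{r<c'\}$. For every $q$, the form $\theta_q+\gamma$ equals $\beta_q$ on $\{r\le c\}$ and equals $\beta'_q$ near $\{r\ge c'\}$. So $\mu_q+d(\theta_q+\gamma)$ is positive on $\{r\ge c'\}$. On the compact set $\{r\le c'\}$ it is positive for $q=p$, hence for all $q$ in an open neighborhood $O$ of $p$. Shrink $O$ so that $s\le c$ on $O$.

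{\bf [3]} As $p$ varies we obtain an open cover $(O_i)$ of $P$, with associated data $\theta^i,\gamma^i,c'_i$. Since $P$ is metrizable, there is a locally finite partition of unity $(\rho_i)$ subordinate to it. Put
\[ \beta''_q=\sum_i\rho_i(q)\,(\theta^i_q+\gamma^i),\qquad t(q)=\max\{c'_i\mid\rho_i(q)>0\}. \]
Then $\beta''$ is continuous, $t$ is locally bounded, and $t\ge s+1$. The two required equalities and the inequality $\mu_q+d\beta''_q>0$ hold because they are preserved by convex combinations. Finally, $\beta''_q-\beta'_q$ has compact support, so $\beta''_q$ is $\mu_q$-balanced.
\end{proof}

\subsection{Realization theorem}

\begin{theorem}\label{thm_real}
There is a continuous map $H:\cT(M)\to\cD_\partial(M)_1$ such that $h=H(\mu,\nu,a)$ satisfies
\[ \text{\rm(1) } h_*\mu=\nu,\qquad \text{\rm(2) } T_h^\mu=a,\qquad \text{\rm(3) } h=\id_M \text{ if } a=0. \]
\end{theorem}

\begin{proof}
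Let $P\subset\cV(M)\times\Om$ be the metrizable space of pairs $p=(\mu_p,\alpha_p)$ in which $\alpha_p$ is $\mu_p$-balanced. Start with $\beta^0=0$ and $s_0=0$. For $k=1,2,\dots$ apply Lemma~\ref{lem_splice} with $\beta=\beta^{k-1}$ and $s=s_{k-1}$, taking $\beta'=\alpha$ for odd $k$ and $\beta'=0$ for even $k$. This gives continuous families $\beta^k$ of balanced forms and locally bounded functions $s_k\ge s_{k-1}+1$ such that
\[ \beta^k_p=\beta^{k-1}_p\ \text{ on }\{r\le s_{k-1}(p)\},\qquad
\beta^k_p=\begin{cases}\alpha_p&(k\text{ odd})\\ 0&(k\text{ even})\end{cases}\ \text{ on }\{r\ge s_k(p)\}. \]
Define $\beta_p$ to be $\beta^k_p$ on $\{r\le s_k(p)\}$. Since $s_k\ge k$, we have $\beta_p=\beta_p^k$ on $\{r\le k\}$ for all $p$. Hence $\beta:P\to\Om$ is continuous and $\mu_p+d\beta_p>0$.

On $r^{-1}(s_k(p))$, the form $\beta_p$ vanishes for even $k$, and $\beta_p-\alpha_p$ vanishes for odd $k$. So, with $\nu_p=\mu_p+d\alpha_p$, Lemma~\ref{lem_M} gives continuous families
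\[ f_p=\Phi(\mu_p,\beta_p),\qquad g_p=\Phi(\nu_p,\beta_p-\alpha_p),\qquad h_p=g_p^{-1}f_p . \]
Since $(f_p)_*\mu_p=\mu_p+d\beta_p=(g_p)_*\nu_p$, we have $(h_p)_*\mu_p=\nu_p$. By \eqref{eq_cocycle},
\[ T_{h_p}^{\mu_p}=T_{f_p}^{\mu_p}-T_{g_p}^{\nu_p}=\langle\alpha_p,\cdot\,\rangle . \]
If $\alpha_p=0$, then $f_p=g_p$ and $h_p=\id_M$. Now put $H(\mu,\nu,a)=h_{(\mu,\alpha)}$, with $\alpha$ given by Lemma~\ref{lem_prim}.
\end{proof}

\section{Proofs of the selection theorems}

In each case it remains only to write down a transfer datum.

\subsection{Proof of Theorem \ref{thm_v}}

Let $\cA_F$ be the subspace of those $u\in\cA$ that vanish on $E_M-F$. Such a $u$ vanishes near $E_M-F$, so it has compact support in $M\cup F$. Therefore $\int u\mu_p$ and $\int u\nu_p$ are finite and continuous in $p$. Choose a linear projection $\pi$ of $\cA$ onto $\cA_F$, with $\pi(1)=0$ if $1\notin\cA_F$. No continuity is required of $\pi$. Put
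\[ a_p(u)=\int\pi(u)\,(\nu_p-\mu_p). \]
For each $u$ this is continuous in $p$. We have $a_p(1)=0$: if $1\in\cA_F$ this is the hypothesis $\mu_p(M)=\nu_p(M)$, and otherwise $\pi(1)=0$.

Condition \eqref{eq_bal} is clear for $0\le u\in\cA_F$. Any other $u\ge0$ is a positive constant near some end outside $F$, so both sides of \eqref{eq_bal} are infinite. Thus $p\mapsto(\mu_p,\nu_p,a_p)$ is a continuous map into $\cT(M)$, and $a_p=0$ when $\mu_p=\nu_p$. Take $h_p=H(\mu_p,\nu_p,a_p)$. \qed

\subsection{Proof of Theorem \ref{thm_a}}

We first pass from functions to sets. Let $C$ be a Borel set with compact frontier, and let $\chi$ be a compactly supported smooth function equal to $1$ near that frontier. Then $u_C=(1-\chi)1_C$ belongs to $\cA$ and restricts to $1_{E_C}$ on $E_M$. For $h\in\cD_\partial(M)_1$ put
\[ T_h^\mu(C)=\int(1_C\circ h-1_C)\,\mu=\mu(h^{-1}(C)-C)-\mu(C-h^{-1}(C)). \]
Since $1_C=u_C+\chi1_C$, we have
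\begin{equation}\label{eq_sets}
T_h^\mu(C)=T_h^\mu(u_C)+\int_C\chi\,(h_*\mu-\mu).
\end{equation}
In particular, if $h$ preserves $\mu$, then $c_h^\mu(E_C)=T_h^\mu(C)=T_h^\mu(u_C)$.

Each $u\in\cA$ is locally constant on the compact space $E_M$. So we may define the finite sum
\[ a_p(u)=\int_{E_M}u\,dc_p=\sum_{y\ne0}y\;c_p\big(E_M\cap u^{-1}(y)\big). \]
It is linear in $u$ and continuous in $p$, and $a_p(1)=0$. If $u\ge0$ and $\int u\mu_p<\infty$, then every end at which $u\neq0$ lies in $E_M^{\mu_p}$, so $a_p(u)=0$. Hence $(\mu_p,\mu_p,ta_p)\in\cT(M)$ for all $t\in[0,1]$.

Take $h_p=H(\mu_p,\mu_p,a_p)$. The path $t\mapsto H(\mu_p,\mu_p,ta_p)$ joins $\id_M$ to $h_p$ in $\cD_\partial(M;\mu_p)$, and
\[ c_{h_p}^{\mu_p}(E_C)=a_p(u_C)=c_p(E_C). \]
If $c_p=0$, then $a_p=0$ and $h_p=\id_M$. \qed

\subsection{Transfer data given on submanifolds}

This subsection is not needed for Theorems~\ref{thm_v} and~\ref{thm_a}. It shows that Theorem~\ref{thm_real} also realizes the abstract data of \cite[Theorem 3.1]{Ya1}.

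Let $M$ be noncompact, and let $\cF(M)$ be the class of connected $n$-submanifolds of $M$ that are closed subsets with compact frontier. Fix an exhaustion $\emptyset=N_0\subsetneq N_1\subsetneq\cdots$ of the kind used in \cite{Ya1}. That is, the $N_k$ are compact connected $n$-submanifolds with $N_k\subset\mathrm{Int}_MN_{k+1}$, and each of the finitely many components $A$ of $\mathrm{cl}(M-N_k)$ is noncompact, with $A^0=A\cap N_{k+1}$ connected. We call $A$ a \emph{tail} of depth $k$ and $A^0$ a \emph{piece}. The tails of depth $k+1$ inside $A$ are its \emph{children}.

Let $P$ be any space and let $\mu,\nu:P\to\cV(M)$ be continuous. The data of \cite[Assumption 3.1]{Ya1} are a class $\cF\subset\cF(M)$ and continuous functions $a(f,g;C)$ on $P$, one for each $C\in\cF$ and each pair of continuous maps $f,g:P\to\cD_\partial(M)_1$. Write $b(C)=a(\id_M,\id_M;C)$. The five conditions of that assumption give, at every point of $P$:
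\begin{itemize}
\item[(i)] $\mu(C)=\nu(C)=\infty$ for $C\in\cF(M)-\cF$, and $\cF$ contains all compact members of $\cF(M)$;
\item[(ii)] $-\mu(f^{-1}(C))<a(f,g;C)<\nu(g^{-1}(C))$;
\item[(iii)] $a(f,g;C)=b(C)-T_f^\mu(C)+T_g^\nu(C)$;
\item[(iv)] if all children $B$ of a tail $A$ lie in $\cF$, then $A\in\cF$ and
\begin{equation}\label{eq_add}
b(A)=b(A^0)+\sum_Bb(B);
\end{equation}
\item[(v)] $b(M)=0$ if $M\in\cF$.
\end{itemize}
The next statement gives conclusions (2) and (3) of \cite[Theorem 3.1, second part]{Ya1}, with $f=h$ and $g=\id_M$.

\begin{prop}\label{prop_Y}
There is a continuous map $h:P\to\cD_\partial(M)_1$ such that $a(h,\id_M;C)=0$ for every piece or tail $C\in\cF$. Moreover $h_*\mu=\nu$, and $h_p=\id_M$ whenever $b_p$ vanishes on $\cF$.
\end{prop}

\begin{proof}
{\bf [1]} We claim that, for $C\in\cF$ with $C\ne M$,
\begin{equation}\label{eq_b}
\nu(C)=\mu(C)+b(C).
\end{equation}
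Fix a parameter and omit it. Given $0<m<\mu(C)$, choose a smooth $\psi:M\to[0,1)$, compactly supported in $\mathrm{Int}_MC$, with $\int\psi\mu=m$. Choose an $n$-form $\tau\ge0$ of integral $m$, compactly supported in $M-C$. By Lemma~\ref{lem_P}, $\tau-\psi\mu=d\beta$ for some compactly supported $\beta\in\Om$. By \eqref{eq_sets} and \eqref{eq_stokes}, the map $f=\Phi(\mu,\beta)$ has $T_f^\mu(C)=\int_Cd\beta=-m$.

Conditions (ii) and (iii) for the constant families $(f,\id_M)$ now give $b(C)+m<\nu(C)$. Hence $\mu(C)+b(C)\le\nu(C)$. The same construction for $\nu$, used in a pair $(\id_M,g)$, gives $-\mu(C)<b(C)-m$ for $0<m<\nu(C)$. This yields the reverse inequality.

{\bf [2]} Extend $b$ to all tails by induction on the depth, starting with $b(M)=0$. If some children of $A$ are not in $\cF$, give them the common value that makes \eqref{eq_add} true. The new values are continuous in $p$. Now \eqref{eq_add} holds for all tails, and by (i), \eqref{eq_b} holds for all tails other than $M$.

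For $u\in\cA$ choose $k$ such that $u$ has a constant value $y_A$ on each tail $A$ of depth $k$, and put
\[ \widehat a(u)=\int_{N_k}u\,(\nu-\mu)+\sum_Ay_A\,b(A). \]
This is independent of $k$, by \eqref{eq_add} and by \eqref{eq_b} for pieces. Taking $k=0$ gives $\widehat a(1)=0$. Taking $k\ge1$ and using \eqref{eq_b} for tails gives \eqref{eq_bal}. So we may put $h=H(\mu,\nu,\widehat a)$.

For a piece or tail $C$ and large $k$, formula \eqref{eq_sets} gives
\[ T_h^\mu(C)=\int_{C\cap N_k}(\nu-\mu)+\sum_{A\subset C}b(A)=b(C), \]
where $A$ runs over tails of depth $k$. Thus $a(h,\id_M;C)=0$ for $C\in\cF$, by (iii). If $b_p$ vanishes on $\cF$, then its extension vanishes, and \eqref{eq_b} for small balls gives $\mu_p=\nu_p$. So $\widehat a_p=0$ and $h_p=\id_M$.
\end{proof}

\section*{Appendix}

We prove Lemma~\ref{lem_P} by the usual integration in coordinates (cf.\ \cite{Ba, BMPR} and \cite[Ch.~I, \S4]{BT}).

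\begin{proof}[Proof of Lemma~\ref{lem_P}]
The set $K$ meets finitely many components of $W$, each in a compact set, so we may assume that $W$ is connected. A \emph{box} is an open set $Q\subset W$ identified by a chart with $(0,1)^n$ or with $[0,1)\times(0,1)^{n-1}$. Fix a smooth function $e$ of integral $1$ with compact support in $(0,1)$. Write $dx=dx_1\wedge\dots\wedge dx_n$, and let $\tau_Q=\pm e(x_1)\cdots e(x_n)\,dx$, with the sign that makes $\int\tau_Q=1$.

For a form $\eta=f_0\,dx$ with compact support in $Q$, define successively
\[ f_j=e(x_j)\int_0^1f_{j-1}\,dx_j,\qquad Y_j=\int_0^{x_j}(f_{j-1}-f_j)\,dx_j\qquad(j=1,\dots,n). \]
Since $\int_0^1(f_{j-1}-f_j)\,dx_j=0$, the vector field $Y=(Y_1,\dots,Y_n)$ is supported in any compact product of intervals in $Q$ that contains $\supp\eta$ and $\supp\tau_Q$. It vanishes where $x_1=0$: this is clear for $Y_1$, and the other components contain the factor $e(x_1)$. Also $\operatorname{div}Y=f_0-f_n$. So $I_Q\eta=\iota_Ydx$ lies in $\Om$, and
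\[ dI_Q\eta=\eta-\Big(\int\eta\Big)\tau_Q . \]

If two boxes $Q,Q'$ meet, take $\eta$ of integral $1$ with compact support in $Q\cap Q'$. Then $\tau_Q-\tau_{Q'}=d(I_{Q'}\eta-I_Q\eta)$. Since $W$ is connected, it follows that for any two boxes $\tau_Q-\tau_{Q'}$ has a primitive in $\Om$ with compact support in $W$.

Cover $K$ by boxes $Q_1,\dots,Q_m$ and fix such primitives $\sigma_i$ of $\tau_{Q_i}-\tau_{Q_1}$. Fix smooth functions $\rho_i$, compactly supported in $Q_i$, whose sum is $1$ on $K$. The map
\[ I\eta=\sum_{i=1}^m\Big(I_{Q_i}(\rho_i\eta)+\Big(\int\rho_i\eta\Big)\sigma_i\Big) \]
is linear and continuous, and $dI\eta=\eta-(\int\eta)\tau_{Q_1}=\eta$ for $\eta\in Z$.
\end{proof}

\end{document}
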